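\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hyp}{\mathfrak{h}}

\title{Conjugacy Separation of Coset Products in Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated Kleinian group, such as the fundamental group of a finite-volume hyperbolic $3$-manifold. We prove that every coset of every finitely generated subgroup of $\Gamma$ is conjugacy distinguished. More generally, if $S$ and $T$ are finite products of such cosets and no element of $S$ is conjugate to an element of $T$, then the same holds in a finite quotient of $\Gamma$. For finite-volume manifolds, Futer, Hamilton, and Hoffman proved the first statement for abelian subgroups, and the second for certain pairs consisting of an abelian coset and a cusp subgroup. Our results also hold for relatively quasiconvex subgroups of any virtually compact special group that is hyperbolic relative to virtually abelian subgroups.
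\end{abstract}

\maketitle

\section{Introduction}

Finite quotients certify negative answers to decision problems. To show that an element lies outside a subgroup, or that two elements are not conjugate, it is enough to exhibit one finite quotient where this is so. Separability properties assert that such a certificate always exists. This paper concerns the problem that combines membership with conjugacy: given subsets $S$ and $T$ of a group, is some element of $S$ conjugate to some element of $T$?

\begin{dfn}
Let $G$ be a group.
\begin{enumerate}[\:\:$(1)$]
\item A subset of $G$ is \emph{separable} if it is closed in the profinite topology, which is generated by the cosets of finite-index subgroups.
\item A subset $S$ is \emph{conjugacy distinguished} if $\bigcup_{x\in G}xSx^{-1}$ is separable.
\item A \emph{coset product} is a subset $C_1\cdots C_m$, where $m\geq1$ and each $C_i$ is a coset of a finitely generated subgroup.
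\end{enumerate}
\end{dfn}

Since $gH=(gHg^{-1})g$, it does not matter whether left or right cosets are used. Single elements, finitely generated subgroups, and their cosets and double cosets are all coset products.

A \emph{Kleinian group} is a discrete group of isometries of $\Hth$; torsion and infinite covolume are allowed. For these groups, membership and conjugacy are each well understood, largely through the virtual specialness theorems of Agol \cite{Agol} and Wise \cite{Wise}. Coset products are separable in free groups by Ribes and Zalesskii \cite{RZ}. Extending this and later work of Minasyan \cite{MinGFERF}, Minasyan and Mineh proved that they are separable in all finitely generated Kleinian groups \cite{MM}. Conjugacy classes are separable in the fundamental groups of compact orientable $3$-manifolds \cite{MinHCS,HWZ}, and torsion is treated in \cite{MZ,BZ}.

Less is known about the combined problem. Finitely generated \emph{subgroups} are conjugacy distinguished in virtually free groups and limit groups \cite{RZ2}, and in hyperbolic $3$-manifold groups by Chagas and Zalesskii \cite{CZ}. Cosets are conjugacy distinguished in finitely generated virtually abelian groups, by Carvalho \cite{Carvalho}. The closest predecessors of this paper are three theorems of Futer, Hamilton, and Hoffman about a finite-volume hyperbolic $3$-manifold $\Hth/\Gamma$. The first says that $gH$ is conjugacy distinguished when $H\leq\Gamma$ is abelian \cite[Theorem 1.1]{FHH2}. The other two concern a maximal parabolic subgroup $K$ that misses every conjugate of $gH$. They show that this persists in a finite quotient if $H$ is loxodromic \cite[Theorem 1.2]{FHH2}, or if $H$ is the maximal parabolic subgroup of a different cusp \cite[Theorem 1.4]{FHH1}.

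\subsection{Main results}
We remove the restrictions on $H$ and $K$ from all three theorems, keeping only finite generation.

\begin{thm}\label{Thm:Distinguished}
Let $\Gamma$ be a finitely generated Kleinian group. For every finitely generated subgroup $H\leq\Gamma$ and every $g\in\Gamma$, the coset $gH$ is conjugacy distinguished. More generally, every coset product in $\Gamma$ is conjugacy distinguished.
\end{thm}

This is the case of the next theorem in which $T$ is a single element and $U=\Gamma$.

\begin{thm}\label{Thm:Separation}
Let $\Gamma$ be a finitely generated Kleinian group, let $S,T\subset\Gamma$ be coset products, and let $U\leq\Gamma$ have finite index. Suppose that $S\cap xTx^{-1}=\emptyset$ for all $x\in U$. Then there is a homomorphism $\varphi$ from $\Gamma$ to a finite group such that $\varphi(S)\cap\varphi(xTx^{-1})=\emptyset$ for all $x\in U$.
\end{thm}

The case $S=gH$, $T=K$, $U=\Gamma$ has a meaning in terms of covers, as in \cite{FHH1,FHH2}. Suppose that $M=\Hth/\Gamma$ is a manifold. Let $\Sigma\to M$ be a map from a compact connected complex, such as an immersed surface, whose fundamental group has image $H$. Let $\beta$ be a path in $M$ from the basepoint of $\Sigma$ to itself, representing $g$. Then $K$ misses every conjugate of $gH$ exactly when every lift of $\beta$ to $\Hth/K$ joins two different elevations of $\Sigma$. Theorem~\ref{Thm:Separation} says that if $K$ is finitely generated and this happens in $\Hth/K$, then it already happens in the intermediate finite cover $\Hth/\varphi^{-1}\varphi(K)$.

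Theorem~\ref{Thm:Separation} also gives an algorithm that decides whether two coset products in $\Gamma$ contain conjugate elements: search simultaneously for a conjugate pair and for a separating finite quotient. For virtually free groups, decidability is due to Carvalho and Silva \cite{CS}, by other methods.

Both theorems are deduced from a result about special groups in the sense of Haglund and Wise \cite{HW}. We write $\hG$ for the profinite completion of $G$, and $\ol S$ for the closure in $\hG$ of a subset $S\subset G$.

\begin{dfn}
A pair $(S,T)$ of subsets of a residually finite group $G$ is \emph{approximable} if
\[
\{x\in G : S\cap xTx^{-1}\neq\emptyset\}\quad\text{is dense in}\quad\{y\in\hG : \ol S\cap y\ol Ty^{-1}\neq\emptyset\}.
\]
\end{dfn}

\begin{thm}\label{Thm:Special}
Let $G$ be a virtually compact special group that is hyperbolic relative to a finite, possibly empty, collection of virtually abelian subgroups. If $S$ and $T$ are finite products of cosets of relatively quasiconvex subgroups, then $(S,T)$ is approximable. Consequently, the statement of Theorem~\ref{Thm:Separation} holds for $S,T\subset G$, and $S$ is conjugacy distinguished.
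\end{thm}

For example, this applies to quasiconvex subgroups of any hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex \cite{Agol}. In the other direction, Theorem~\ref{Thm:Separation} fails for a closed Nil manifold, even for cosets of cyclic subgroups. It also fails for some closed hyperbolic $3$-manifolds if $U$ is only assumed to be finitely generated. See Remarks~\ref{Rem:Nil} and~\ref{Rem:Fiber}.

\subsection{Proof strategy}
The arguments of \cite{FHH1,FHH2} use traces and Dehn filling, and depend on the explicit form of the traces in an abelian coset. We work instead in the set $\hG/G$, which one may picture as $\hG$ with points at finite distance identified.

An element $\sigma\in\ol S$ determines a $\sigma$-invariant subset of $\hG/G$ that we call a \emph{track}. It is the analogue of the bi-infinite broken geodesic obtained by repeating a factorization of an element of $S$. If $\sigma$ also lies in $y\ol Ty^{-1}$, it has a second track. When the two tracks share a point, a cyclic permutation of one factorization equals a cyclic permutation of the other, up to conjugation by an element of $G$. The unknown profinite conjugator then disappears, and the separability of products \cite{MM} finishes the proof.

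The main step is therefore to make the tracks meet. In Section~\ref{Sec:Geometry}, we approximate polygons in $\hG/G$ by polygons in a hyperbolic space, and deduce that they are thin. In Section~\ref{Sec:Algebra}, we show that if $\sigma$ has infinite order, then a power of $\sigma$ has nonzero intersection number with a hyperplane in a finite cover. In Section~\ref{Sec:Main}, we deduce that both tracks cross one profinite lift of this hyperplane, and hence its translates under $\sigma$. Thinness then forces the tracks to share a point, or to meet a common $\sigma$-invariant cusp, where the problem becomes virtually abelian. Elements of finite order are handled by a fixed point argument.

\section{Coarse geometry, profinite cosets, and thin polygons}\label{Sec:Geometry}

\begin{notation}\label{Not:G}
From now on, $G$ is a group as in Theorem~\ref{Thm:Special} and $\cP$ is its collection of peripheral subgroups, which we may take to be infinite. \emph{Quasiconvex} means relatively quasiconvex. A \emph{quasiconvex coset} is a coset of a quasiconvex subgroup, and a \emph{quasiconvex product} is a finite product of quasiconvex cosets. We fix a cofinal sequence $N_1\geq N_2\geq\cdots$ of finite-index normal subgroups of $G$.

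By \cite[Sections 3, 4, and 6]{HW}, there is a finite-index subgroup $G_0=\pi_1Y$, where $Y$ is a compact cube complex with a local isometry to the Salvetti complex of a finitely generated right-angled Artin group $R$, and $G_0$ is a virtual retract of $R$. That is, $G_0$ is a retract of a finite-index subgroup of $R$.
\end{notation}

\subsection{Coarse geometry}
Since the peripheral subgroups are virtually abelian, a subgroup of $G$ is quasiconvex if and only if it is finitely generated and undistorted. Quasiconvexity is preserved by conjugation, commensurability, and finite intersections. See \cite[Theorems 1.2, 1.4, and 1.5]{Hruska}.

Let $X$ be the cusped space of Groves and Manning \cite{GM}. This is a locally finite hyperbolic graph on which $G$ acts, obtained by attaching horoballs to a Cayley graph $X_0$ of $G$. All distances are measured in $X$. We use the following standard facts; see \cite{GM,Hruska}.
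\begin{enumerate}[\:\:(X1)]
\item The components of $X\smallsetminus X_0$ are the \emph{horoballs}. There is one for each coset $gP$ with $P\in\cP$, and its frontier is $gP$. From each element of $gP$ there is a \emph{vertical} geodesic ray, which moves away from $X_0$ at unit speed and converges to a point $\xi(gP)\in\partial X$. Every geodesic ray converging to $\xi(gP)$ eventually stays in the horoball of $gP$.
\item There is $\delta>0$ such that, in any geodesic triangle with vertices in $X\cup\partial X$, each side lies within $\delta$ of the union of the other two, and some point lies within $\delta$ of all three sides.
\item A subgroup $H$ is quasiconvex if and only if for every $r$ there is $r'$ with this property: an element of $G$ within $r$ of a geodesic with endpoints in $H$ is within $r'$ of $H$.
\end{enumerate}

\subsection{Profinite cosets}
We rely on two separability theorems.

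\begin{thm}[Chesebro--DeBlois--Wilton; Minasyan--Mineh]\label{Thm:Products}\
\begin{enumerate}[\:\:$(1)$]
\item If $H\leq G$ is quasiconvex, then $H\cap G_0$ is a virtual retract of $G_0$.
\item Every quasiconvex product in $G$ is separable.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.3]{CDW}. It applies because virtually abelian subgroups of $R$ are abelian, so that $G_0$ has abelian peripheral subgroups. It follows that quasiconvex subgroups of $G$ are separable. Products of subgroups are also separable in each $P\in\cP$. These are the hypotheses of \cite[Theorem 1.8]{MM}, whose conclusion is (2).

In particular, for $H$ quasiconvex we have $\ol H\cap G=H$, and $\ol H$ is the profinite completion of $H$. By compactness, $\ol{C_1\cdots C_m}=\ol C_1\cdots\ol C_m$.

\begin{lem}\label{Lem:Approx}
Let $C_1,\dots,C_m$ be quasiconvex cosets, and suppose that $c_i\in\ol C_i$ satisfy $c_1\cdots c_m=1$. Then there are $c_i(n)\in C_i$ with $c_i(n)\to c_i$ and $c_1(n)\cdots c_m(n)=1$. In particular, $\ol C\cap\ol{C'}=\ol{C\cap C'}$ for quasiconvex cosets $C,C'$.
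\end{lem}

\begin{proof}
The set $C_i\cap c_i\ol N_n$ is a quasiconvex coset whose closure contains $c_i$. The product of these $m$ cosets is separable and its closure contains $1$, so it contains $1$. For the last assertion, apply the first to $C$ and $(C')^{-1}$.
\end{proof}

The last assertion is the Wilson--Zalesskii property; compare \cite{MinWZ}.

The group $\hG$ acts on the left on the set $\hG/G$. We write $[p]=pG$, and $[E]$ for the image in $\hG/G$ of a subset $E\subset\hG$.

\begin{dfn}
A \emph{block} is a subset $[p\ol H]\subset\hG/G$, where $p\in\hG$ and $H$ is quasiconvex. A \emph{cusp} is a block $[p\ol P]$ with $P\in\cP$. A \emph{node} is either a single point or a cusp.
\end{dfn}

A cusp is never a single point, since $\ol P$ is uncountable.

\begin{lem}\label{Lem:Blocks}
Let $H$ and $K$ be quasiconvex subgroups.
\begin{enumerate}[\:\:$(1)$]
\item $[\ol H]\cap[\ol K]=[\ol{H\cap K}]$. Any nonempty intersection of two blocks is a block.
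\item If $\sigma\in\hG$ preserves $[\ol H]$, then $\sigma\in\ol HG$, and $\ol H\cap\sigma\ol H\sigma^{-1}$ is open in $\ol H$.
\item The stabilizer of a cusp $[p\ol P]$ is $p\ol Pp^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $g\in G$, we have $\ol H\cap\ol Kg=\ol{H\cap Kg}$, and $H\cap Kg$ is empty or a right coset of $H\cap K$. This gives the formula. If a block $[q\ol H]$ contains $[p]$, then $p\in q\ol Hg$ for some $g\in G$, and the block equals $[p\,\ol{g^{-1}Hg}]$. So the second assertion follows from the first by translation.

(2) Since $[\sigma]\in[\ol H]$, we can write $\sigma=hg$ with $h\in\ol H$ and $g\in G$. Then $[\ol H]=h^{-1}\sigma[\ol H]=[\ol{gHg^{-1}}]$. By (1), this set equals $[\ol D]$, where $D=H\cap gHg^{-1}$. Thus countably many cosets of $\ol D$ cover the compact group $\ol H$, and $\ol D$ is open in $\ol H$ by Baire's theorem. Finally, $h\ol Dh^{-1}\subset\ol H\cap\sigma\ol H\sigma^{-1}$.

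(3) We may assume $p=1$. In the proof of (2) with $H=P$, the group $P\cap gPg^{-1}$ is infinite. Peripheral subgroups are almost malnormal, so $g\in P$ and $\sigma\in\ol P$.
\end{proof}

\subsection{Thin polygons}
The following objects play the role of paths in $\hG/G$.

\begin{dfn}
A \emph{chain} $\cC$ from $\nu_0$ to $\nu_m$ is a sequence $\nu_0,\Lambda_1,\nu_1,\dots,\Lambda_m,\nu_m$, with $m\geq1$, in which the $\nu_i$ are nodes and each $\Lambda_i$ is a block meeting $\nu_{i-1}$ and $\nu_i$. Its \emph{support} is $|\cC|=\Lambda_1\cup\dots\cup\Lambda_m$. The chain is \emph{closed} if $\nu_0=\nu_m$.
\end{dfn}

\begin{notation}[Lifting a closed chain]\label{Not:Lift}
List the terms of a closed chain, nodes included, as $[p_i\ol H_i]$ for $i\in\Z/2m$. We take $H_i$ trivial for a point node and $H_i\in\cP$ for a cusp node. Consecutive terms meet, so there are $u_i,v_i\in p_i\ol H_i$ with $g_i=v_i^{-1}u_{i+1}\in G$. The elements $u_i^{-1}u_{i+1}\in\ol H_ig_i$ have product $1$. Apply Lemma~\ref{Lem:Approx} to them, and approximate $u_0$ by elements of $G$. We obtain $u_i(n),v_i(n)\in G$ such that, for all $i\in\Z/2m$,
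\[
u_i(n)\to u_i,\qquad v_i(n)\in u_i(n)H_i,\qquad u_{i+1}(n)=v_i(n)g_i .
\]
If the $i$-th term is a node $\nu$, its \emph{lift} is $\nu(n)=u_i(n)$ when $\nu$ is a point, and $\nu(n)=\xi(u_i(n)H_i)$ when $\nu$ is a cusp. Distinct nodes have distinct lifts for all large $n$, since an equality for infinitely many $n$ would pass to the limit.

We pass to subsequences freely. In particular, any sequence in $G$ may be assumed to converge in $\hG$. \emph{Bounded} means bounded independently of $n$.
\end{notation}

\begin{lem}\label{Lem:Shadow}
In a lifted closed chain, let $\cC$ be a subchain from $\nu$ to $\nu'$, and let $\gamma_n$ be a geodesic from $\nu(n)$ to $\nu'(n)$. If $w_n\in G$ is at bounded distance from $\gamma_n$ and $w_n\to w\in\hG$, then $[w]\in|\cC|$.
\end{lem}

\begin{proof}
By (X2), $\gamma_n$ lies in a bounded neighborhood of the union of the following pieces: the segments $[u_i(n),v_i(n)]$ for the terms of $\cC$ that make up its support; the segments $[v_i(n),u_{i+1}(n)]$ between consecutive terms of $\cC$, which have bounded length; and, wherever a cusp node of $\cC$ adjoins one of these short segments, the vertical ray from the corresponding endpoint.

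An element of $G$ within $r$ of a vertical ray is within $2r$ of its initial point. Hence, after passing to a subsequence, $w_n$ is at bounded distance from $[u_i(n),v_i(n)]$ for one term $[p_i\ol H_i]$ of the support. By (X3) and local finiteness, we may assume that $w_n\in u_i(n)H_ig$ for a fixed $g\in G$. Therefore $w\in u_i\ol H_ig=p_i\ol H_ig$.
\end{proof}

The next proposition contains the three consequences of hyperbolicity that we need. Part (2) is a profinite version of the description of triangles in relatively hyperbolic groups by Dru\c{t}u and Sapir \cite{DS}.

\begin{prop}\label{Prop:Thin}\
\begin{enumerate}[\:\:$(1)$]
\item If $\cC$ and $\cC'$ are chains from a node $\nu$ to a node $\nu'\neq\nu$, then $\nu\cap|\cC|\cap|\cC'|\neq\emptyset$.
\item If a closed chain is the concatenation of three chains, then some node meets all three supports.
\item Let $W$ be quasiconvex. There is a neighborhood $\Omega$ of $1$ in $\hG$ such that the following holds for all $\tau\in\Omega\smallsetminus\ol W$. If each of $\cC,\cC'$ is a chain from a point of $[\ol W]$ to a point of $[\tau\ol W]$, then some node meets both $|\cC|$ and $|\cC'|$.
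\end{enumerate}
\end{prop}

\begin{proof}
By (X1), a geodesic joining two distinct lifted nodes is not contained in a horoball. So if it meets a horoball, it contains an element of the corresponding peripheral coset.

(1) This is clear if $\nu$ is a point. Otherwise, lift the closed chain formed by $\cC$ and the reverse of $\cC'$, and write $\nu(n)=\xi(u_i(n)P)$. A geodesic from $\nu(n)$ to $\nu'(n)$ contains some $w_n\in u_i(n)P$. The limit $w$ satisfies $[w]\in\nu$, and $[w]$ lies in both supports by Lemma~\ref{Lem:Shadow}.

(2) If two of the three corner nodes coincide, that node will do. Otherwise, the lifted corners span a geodesic triangle for large $n$. Take a point within $\delta$ of its three sides. If this point is within $\delta$ of $X_0$ for infinitely many $n$, we get $w_n\in G$ at bounded distance from all three sides, and Lemma~\ref{Lem:Shadow} gives a point in all three supports. If not, then for large $n$ the three sides meet a single horoball. After passing to a subsequence, they contain elements $w_n,w_n',w_n''$ of one left coset of a fixed $P\in\cP$. The limits $w,w',w''$ lie in $w\ol P$, so the cusp $[w\ol P]$ meets all three supports.

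(3) Let $r'$ be given by (X3) for $W$ and $r=2\delta$, and let $\Phi=\{g\in G:d(1,g)\leq2r'\}$. Set
\[
\Omega=\hG\smallsetminus\bigcup_{g\in\Phi\smallsetminus W}\ol Wg\ol W .
\]
This set is open, and it contains $1$ because $\ol W\cap G=W$. If $\tau\in\Omega\smallsetminus\ol W$, then $\tau\notin\ol W\Phi\ol W$.

Lift the closed chain formed by $\cC$, $[\tau\ol W]$, the reverse of $\cC'$, and $[\ol W]$. Let $a_n,a_n'$ be the two elements $u_i(n),v_i(n)$ for the term $[\ol W]$, and $b_n,b_n'$ those for $[\tau\ol W]$. Label them so that $a_n,b_n$ are at bounded distance from the lifted ends of $\cC$, and $a_n',b_n'$ from those of $\cC'$. The limit of $a_n^{-1}b_n$ lies in $\ol W\tau\ol W$, so $a_n^{-1}b_n\notin W\Phi W$ for large $n$. Thus $d(a_nW,b_nW)>2r'$. By the choice of $r'$, no element of $G$ on $[a_n,a_n']$ is within $2\delta$ of $[b_n,b_n']$.

It follows from (X2) that each element of $G$ on $[a_n,a_n']$ is within $2\delta$ of $[a_n,b_n]$ or of $[a_n',b_n']$. List these elements in order from $a_n$ to $a_n'$. There are equal or consecutive entries $w_n,w_n'$, with $w_n$ within $2\delta$ of $[a_n,b_n]$ and $w_n'$ within $2\delta$ of $[a_n',b_n']$. By Lemma~\ref{Lem:Shadow}, their limits satisfy $[w]\in|\cC|$ and $[w']\in|\cC'|$. Consecutive entries are adjacent in $X_0$ or lie in one peripheral coset. Hence either $[w]=[w']$, or both points lie in one cusp.
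\end{proof}

As a first application, we restrict quasiconvex products to peripheral subgroups.

\begin{lem}\label{Lem:Parabolic}
Let $S$ be a quasiconvex product, $P\in\cP$, and $\sigma\in\ol S\cap\ol P$. There is a coset product $S_0$ of the group $P$ such that $S_0\subset S$ and $\sigma\in\ol S_0$.
\end{lem}

\begin{proof}
Write $S=C_1\cdots C_m$ with $C_i=H_ig_i$, and induct on $m$. If $m=1$, take $S_0=C_1\cap P$ and use Lemma~\ref{Lem:Approx}.

For $m\geq2$, write $\sigma=c_1\cdots c_m$ with $c_i\in\ol C_i$. Put $p_i=c_1\cdots c_i$ and $\Lambda_i=[p_{i-1}\ol H_i]$, so that $\Lambda_i$ contains $[p_{i-1}]$ and $[p_i]$. There are two chains from the cusp $[\ol P]$ to the point $[p_1]$: one through $\Lambda_1$, and one through $\Lambda_m,\dots,\Lambda_2$. By Proposition~\ref{Prop:Thin}(1), there are $z\in\ol P$, $j\geq2$, and $g,g'\in G$ such that
\[
z\in\ol H_1g\cap p_{j-1}\ol H_jg' .
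\]
Put $S_1=H_1g$ and $S_2=(g')^{-1}C_j\cdots C_m$. Each is a product of fewer than $m$ quasiconvex cosets, and we have $z\in\ol S_1\cap\ol P$ and $z^{-1}\sigma\in\ol S_2\cap\ol P$. Moreover, $g(g')^{-1}\in\ol H_1p_{j-1}\ol H_j$, so $g(g')^{-1}\in C_1\cdots C_{j-1}H_j$ by Theorem~\ref{Thm:Products}(2). This gives $S_1S_2\subset S$. Apply the inductive hypothesis to $z$ and to $z^{-1}\sigma$, and multiply the resulting sets.
\end{proof}

\section{Algebraic preliminaries}\label{Sec:Algebra}

This section supplies one tool for each kind of element of $\hG$: peripheral, of finite order, and of infinite order. A homomorphism and its continuous extension to profinite completions are denoted by the same letter. The first lemma extends Carvalho's result \cite{Carvalho} on cosets in virtually abelian groups.

\begin{lem}\label{Lem:Abelian}
In a finitely generated virtually abelian group $V$, every pair $(S,T)$ of coset products is approximable.
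\end{lem}

\begin{proof}
Let $\sigma\in\ol S\cap y\ol Ty^{-1}$, and let $N$ be an abelian normal subgroup of finite index. We must find $x\in V\cap y\ol N$ such that $S$ meets $xTx^{-1}$. Factor $\sigma$ and $y^{-1}\sigma y$ according to the cosets in $S$ and $T$, and replace each coset by its intersection with the class modulo $\ol N$ of the corresponding factor. Since $N$ is abelian and normal, this reduces us to $S=Js$ and $T=J't$ for subgroups $J,J'\leq N$.

Fix $x_0\in V\cap y\ol N$ and put $t_0=x_0tx_0^{-1}$. The map $a\mapsto at_0a^{-1}t_0^{-1}$ is an endomorphism of $N$. Let $J''\leq N$ be the product of its image with $x_0J'x_0^{-1}$. Then
\[
\bigcup_{x\in Nx_0}xTx^{-1}=J''t_0 .
\]
The closures of $Js$ and $J''t_0$ both contain $\sigma$, so $st_0^{-1}\in\ol{JJ''}$. The subgroup $JJ''$ is separable in $V$. Hence $st_0^{-1}\in JJ''$, and $Js$ meets $J''t_0$.
\end{proof}

For elements of finite order we use a theorem of Boggi and Zalesskii, which builds on \cite{MZ}. Say that a group satisfies $(\ast)$ if it is residually finite, good in the sense of Serre, and of finite virtual cohomological dimension, and its cohomology groups with finite coefficients are finite.

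\begin{thm}[{\cite[Corollary D]{BZ}}]\label{Thm:BZ}
Suppose that $E$ satisfies $(\ast)$. Suppose also that the normalizer of each finite subgroup of $E$ satisfies $(\ast)$, and that its closure in $\widehat E$ is its profinite completion. Then:
\begin{enumerate}[\:\:$(1)$]
\item Every element of finite order in $\widehat E$ is conjugate in $\widehat E$ to an element of $E$.
\item If $b\in E$ has finite order, then its conjugacy class is separable in $E$, and $C_{\widehat E}(b)=\ol{C_E(b)}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{Lem:Torsion}
Theorem~\ref{Thm:BZ} applies to every quasiconvex subgroup $E\leq G$.
\end{lem}

\begin{proof}
By Theorem~\ref{Thm:Products}(1), a quasiconvex subgroup has a finite-index subgroup that is a virtual retract of $G_0$, hence of $R$. It therefore satisfies $(\ast)$; see \cite[Proposition 3.8]{MZ} and \cite[Section 6.2]{BZ}. Its closure is its profinite completion. So it suffices to show that normalizers in $E$ of finite subgroups are quasiconvex.

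Such a normalizer is commensurable with the intersection of $E$ and finitely many centralizers $C=C_G(b)$. These are quasiconvex, by the following standard argument (compare \cite{MO}). The element $b$ moves every point of $C$ by $d(1,b)$. By hyperbolicity, it moves every $g\in G$ within $r$ of a geodesic with endpoints in $C$ by an amount bounded in terms of $r$. This leaves finitely many possibilities for $g^{-1}bg$, hence for the coset $Cg$. Thus $C$ satisfies (X3).
\end{proof}

Now let $Y_1$ be a connected finite cover of $Y$. Its hyperplanes are embedded and two-sided. Algebraic intersection with a co-oriented hyperplane $\hyp$ defines a homomorphism $\chi_\hyp\colon\pi_1Y_1\to\Z$, which vanishes on $\pi_1\hyp$. We show that these homomorphisms detect every nontrivial element of $\ol G_0$. The device of mapping $R$ to an HNN extension of a finite group also appears in \cite{MinHCS}.

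\begin{prop}\label{Prop:Hyperplane}
For every $\sigma\in\ol G_0\smallsetminus\{1\}$, there are a finite-index subgroup $G_1=\pi_1Y_1\leq G_0$ and a hyperplane $\hyp$ of $Y_1$ such that $\sigma\in\ol G_1$ and $\chi_\hyp(\sigma)\neq0$ in $\widehat\Z$.
\end{prop}

\begin{proof}
Since $G_0$ is a virtual retract of $R$, the element $\sigma$ is nontrivial in $\widehat R$. For a set $\Delta$ of standard generators, let $\rho_\Delta\colon R\to R_\Delta=\langle\Delta\rangle$ be the retraction that kills the other generators. Choose $\Delta$ minimal with $\rho_\Delta(\sigma)\neq1$. Fix $v\in\Delta$, and a homomorphism $\pi$ from $R_\Delta$ to a finite group $Q$ such that $q=\pi\rho_\Delta(\sigma)\neq1$. Let $Q_1=\pi(R_{\Delta\smallsetminus\{v\}})$, and let $Q_2\leq Q_1$ be generated by the images of the neighbors of $v$ in $\Delta$. Then $\pi\rho_\Delta$ factors through the natural map
\[
\theta\colon R\longrightarrow L=\langle Q_1,v\mid vav^{-1}=a\text{ for all }a\in Q_2\rangle .
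\]

Let $F\leq L$ consist of the elements that map into $\langle q\rangle\leq Q$ and die under the retraction $L\to Q_1$ killing $v$. This subgroup has finite index and acts freely on the Bass--Serre tree $\mathsf T$ of $L$, so it is the fundamental group of the finite graph $F\backslash\mathsf T$. The minimality of $\Delta$ implies that $\theta(\sigma)$ dies in $Q_1$. Hence $\theta(\sigma)\in\ol F$. Its image in the abelian group $\langle q\rangle$ is nontrivial, so its class in $H_1(F)\otimes\widehat\Z$ is nonzero. The first cohomology of a finite graph is generated by classes dual to edges. Thus some edge $e$ of $F\backslash\mathsf T$ has a dual class $\chi_e\colon F\to\Z$ with $\chi_e(\theta(\sigma))\neq0$.

Put $G_1=G_0\cap\theta^{-1}(F)$, so that $\sigma\in\ol G_1$. The assignment $g\mapsto\theta(g)Q_1$ extends to an equivariant map from the universal cover of the Salvetti complex to $\mathsf T$. It projects each cube with a $v$-edge onto an edge, and collapses every other cube to a vertex. Under the induced map $Y_1\to F\backslash\mathsf T$, the preimage of the midpoint of $e$ is a finite union of hyperplanes. So $\chi_e\circ\theta$ is a finite sum of classes $\chi_\hyp$ on $G_1$, and one of them is nonzero on $\sigma$.
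\end{proof}

\section{Proof of the Main Results}\label{Sec:Main}

\begin{notation}[Tracks]\label{Not:Track}
Let $\sigma\in\hG$, and put $Z=\ol{\langle\sigma\rangle}$. Let $S=C_1\cdots C_m$ be a quasiconvex product, with $C_i=H_ig_i$, and suppose that $p^{-1}\sigma p\in\ol S$ for some $p\in\hG$. Write $p^{-1}\sigma p=c_1\cdots c_m$ with $c_i\in\ol C_i$, and extend $c_i,C_i,H_i$ periodically to all $i\in\Z$. Define $p_i$ by $p_0=p$ and $p_i=p_{i-1}c_i$, so that $p_{i+m}=\sigma p_i$. Set
\[
\Lambda_i=[p_{i-1}\ol H_i],\qquad\widetilde A=\bigcup_{i=1}^mZp_{i-1}\ol H_i,\qquad A=[\widetilde A].
\]
We call $A$ a \emph{track of $\sigma$ of type $(S,p)$}.

The set $\widetilde A$ is compact and $Z$-invariant. We have $[p_i]\in\Lambda_i\cap\Lambda_{i+1}$ and $\Lambda_{i+m}=\sigma\Lambda_i$. Consequently, if a node $\nu$ meets $A$ and $j\geq1$, then $A$ contains the support of a chain from $\nu$ to $\sigma^j\nu$. Indeed, if $\nu$ meets $\zeta\Lambda_i$ with $\zeta\in Z$, use the blocks $\zeta\Lambda_i,\dots,\zeta\Lambda_{i+jm}$.
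\end{notation}

The next proposition is the heart of the proof. It is in the spirit of the theorem of Wilton and Zalesskii that malnormality of quasiconvex subgroups of hyperbolic virtually special groups passes to their closures \cite{WZ}.

\begin{prop}\label{Prop:Infinite}
Let $A$ and $B$ be tracks of an element $\sigma\in\hG$ of infinite order. Then either $A\cap B\neq\emptyset$, or some $\sigma$-invariant cusp meets both $A$ and $B$.
\end{prop}

\begin{proof}
Choose $k\geq1$ with $\sigma^k\in\ol G_0$. Apply Proposition~\ref{Prop:Hyperplane} to $\sigma^k$, obtaining $G_1$, $\hyp$, and $\chi=\chi_\hyp$. Fix a lift $\widetilde\hyp$ of $\hyp$ to the universal cover $\widetilde Y$, and let $W$ be its stabilizer in $G_1$. Then $\chi(W)=0$. Since $W$ acts cocompactly on the convex subspace $\widetilde\hyp$, it is undistorted, hence quasiconvex.

\begin{claim}\label{Claim:Wall}
There is $w\in\ol G_1$ such that $[w\ol W]$ meets both $A$ and $B$.
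\end{claim}

\begin{proof}[Proof of Claim~\ref{Claim:Wall}]
Choose a map $f$ from $G$ to the vertices of $\widetilde Y$ that is equivariant for the left actions of $G_1$. Let $O\subset G_1$ be a union of left cosets of $W$. For $g,g'\in G$, let $\omega_O(g,g')$ be the signed number of times that an edge path from $f(g)$ to $f(g')$ crosses the hyperplanes $a\widetilde\hyp$, for $aW\in O/W$. This does not depend on the path, and
\[
\omega_O(g,g'')=\omega_O(g,g')+\omega_O(g',g'').
\]

For a fixed $c\in G$, there are finitely many $G_1$-orbits of pairs $(g,gc)$, and finitely many hyperplanes separate $f(g)$ from $f(gc)$. So there is a finite set $\Phi_c\subset G$ such that $a\in g\Phi_cW$ whenever $a\in G_1$ and $a\widetilde\hyp$ separates $f(g)$ from $f(gc)$. Let $\Phi$ be the union of the $\Phi_c$, where $c$ runs over the elements $g_i$ and finite symmetric generating sets of the groups $H_i$, for both tracks. Write an element of $C_i$ as a word in the generators of $H_i$ followed by $g_i$. Additivity then shows that, for every $O$ and every $g\in G$,
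\begin{equation}\label{Eq:Local}
c\in C_i\ \text{ and }\ \omega_O(g,gc)\neq0\quad\Longrightarrow\quad O\cap gH_i\Phi\neq\emptyset .
\end{equation}

Take $n$ large enough that $N_n\leq G_1$, and let $G'=G\cap\langle\sigma^k\rangle\ol N_n$. This is a finite-index subgroup of $G_1$ whose closure contains $\sigma^k$. If $O$ is one of the finitely many double cosets in $G'\backslash G_1/W$, then $\omega_O$ is $G'$-invariant. Therefore $\chi_O(u)=\omega_O(g,ug)$ is independent of $g\in G$, and defines a homomorphism $\chi_O\colon G'\to\Z$. The sum of these homomorphisms is $\chi|_{G'}$. So we can choose $O=G'w_nW$ with $\chi_O(\sigma^k)\neq0$. This choice depends only on $\sigma$, and not on a track.

Consider the track $A$, as in Notation~\ref{Not:Track}. By approximating $p_0$ and the $c_i$, we can find $q_0,\dots,q_{km}\in G$ with $q_{i-1}^{-1}q_i\in C_i$ and with $q_i$ as close to $p_i$ as we like. Then $u=q_{km}q_0^{-1}$ is close to $\sigma^k$. We may thus arrange that $q_i\in\ol N_np_i$, that $u\in G'$, and that
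\[
0\neq\chi_O(u)=\omega_O(q_0,q_{km})=\sum_{i=1}^{km}\omega_O(q_{i-1},q_i).
\]
By \eqref{Eq:Local}, $O$ meets $q_{i-1}H_i\Phi$ for some $i$. Hence
\[
w_n\in G'q_{i-1}H_i\Phi W\subset\ol N_n\widetilde A\Phi\ol W .
\]
The same argument gives $w_n\in\ol N_n\widetilde B\Phi\ol W$. Let $w\in\ol G_1$ be an accumulation point of the $w_n$. The sets $\widetilde A\Phi\ol W$ and $\widetilde B\Phi\ol W$ are compact, so both contain $w$. As $\Phi\subset G$, this proves the claim.
\end{proof}

Put $\tau_j=w^{-1}\sigma^{kj}w$ for $j\geq1$. Since $\widehat\Z$ is torsion-free, $\chi(\tau_j)=j\chi(\sigma^k)\neq0$, so $\tau_j\notin\ol W$. On the other hand, $\tau_{n!}\to1$. Fix $j$ such that $\tau_j$ lies in the neighborhood $\Omega$ of Proposition~\ref{Prop:Thin}(3). By Claim~\ref{Claim:Wall}, each of $A$ and $B$ contains the support of a chain from a point of $w[\ol W]$ to a point of $\sigma^{kj}w[\ol W]=w[\tau_j\ol W]$. Translating by $w^{-1}$ and applying Proposition~\ref{Prop:Thin}(3), we find a node $\nu$ that meets both $A$ and $B$.

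If $\nu$ is a point or a $\sigma$-invariant cusp, we are done. Otherwise $\nu\neq\sigma\nu$. Each track contains the support of a chain from $\nu$ to $\sigma\nu$, so $A\cap B\neq\emptyset$ by Proposition~\ref{Prop:Thin}(1).
\end{proof}

Two tracks of an element of finite order need not meet. The substitute is the following fixed point property.

\begin{prop}\label{Prop:Finite}
Let $A$ be a track of an element $\sigma\in\hG$ of finite order. Then $A$ meets a $\sigma$-invariant node, and this node contains a point fixed by $\sigma$.
\end{prop}

\begin{proof}
We begin with the second assertion. If $\sigma$ preserves a cusp $[p\ol P]$, then $p^{-1}\sigma p\in\ol P$ by Lemma~\ref{Lem:Blocks}(3). By Lemma~\ref{Lem:Torsion}, there is $z\in p\ol P$ with $z^{-1}\sigma z\in P$, and then $\sigma$ fixes $[z]$.

Now suppose for a contradiction that no $\sigma$-invariant node meets $A$. Let $k$ be the order of $\sigma$. A \emph{necklace of length $m\geq1$} is a sequence $(\Lambda_i)_{i\in\Z}$ of blocks contained in $A$, such that $\Lambda_{i+m}=\sigma\Lambda_i$ and any two consecutive blocks meet a common node. Notation~\ref{Not:Track} provides one.

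\smallskip\noindent
\emph{Step 1: In any necklace, some node meets three consecutive blocks.}
The sequence is periodic, so there are indices with $j-i\geq2$ such that $\Lambda_i$ and $\Lambda_j$ meet a common node. Choose them with $j-i$ minimal. Apply Proposition~\ref{Prop:Thin}(2) to the three chains through $\Lambda_i$, through $\Lambda_{i+1},\dots,\Lambda_{j-1}$, and through $\Lambda_j$. Some node meets $\Lambda_i$, $\Lambda_l$, and $\Lambda_j$, where $i<l<j$. Minimality forces $l-i=j-l=1$.

\smallskip\noindent
\emph{Step 2: The track $A$ contains a $\sigma$-invariant block.}
If $m\geq2$, delete the blocks with index congruent to $l$ modulo $m$. What remains is a necklace of length $m-1$. So there is a necklace of length $1$, that is, a block $\Lambda\subset A$ such that $\Lambda$ and $\sigma\Lambda$ meet a common node.

By Step 1, some node $\nu$ meets $\sigma^{-1}\Lambda$, $\Lambda$, and $\sigma\Lambda$. Then each of $\Lambda$ and $\sigma\Lambda$ meets both of the distinct nodes $\nu$ and $\sigma\nu$. By Proposition~\ref{Prop:Thin}(1), so does $\Lambda'=\Lambda\cap\sigma\Lambda$. Thus $\Lambda'$ is a block by Lemma~\ref{Lem:Blocks}(1), and $\sigma\nu$ meets both $\Lambda'$ and $\sigma\Lambda'$. We may therefore repeat the argument with $\Lambda'$ in place of $\Lambda$. After $k-1$ rounds, we find that the $\sigma$-invariant set $\Lambda\cap\sigma\Lambda\cap\dots\cap\sigma^{k-1}\Lambda$ is a block.

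\smallskip\noindent
\emph{Step 3: A $\sigma$-invariant block contains a fixed point.}
After translating the block and conjugating $\sigma$, we may assume that the block is $[\ol H]$. By Lemma~\ref{Lem:Blocks}(2), the group $D=\bigcap_{i=0}^{k-1}\sigma^i\ol H\sigma^{-i}$ is open in $\ol H$, and $\sigma\in\ol HG=DG$. Since $\sigma$ normalizes $D$, the set $D\langle\sigma\rangle$ is a closed subgroup of $\hG$. Put $E=G\cap D\langle\sigma\rangle$. The subgroup $G\cap D=H\cap D$ has finite index in both $E$ and $H$, so $E$ is quasiconvex. It is also dense in $D$. As $\sigma\in DE$, we get $\ol E=D\langle\sigma\rangle=DE$, and so $[\ol E]=[D]=[\ol H]$. By Lemma~\ref{Lem:Torsion}, there is $z\in\ol E$ with $z^{-1}\sigma z\in E$. Then $\sigma$ fixes $[z]\in[\ol H]$.

\smallskip
Steps 2 and 3 produce a fixed point in $A$, which is the desired contradiction.
\end{proof}

It remains to convert the meeting of tracks into conjugacy in $G$. The first step is to move the basepoint along a track.

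\begin{lem}\label{Lem:Rotate}
Let $A$ be a track of $\sigma$ of type $(S,p)$, let $[z]\in A$, and let $N\lhd G$ have finite index. There is a quasiconvex product $S'$ with $z^{-1}\sigma z\in\ol{S'}$, such that for every $s'\in S'$ there is $u\in G\cap p^{-1}z\ol N$ with $us'u^{-1}\in S$.
\end{lem}

\begin{proof}
Replacing $\sigma$ by $p^{-1}\sigma p$ and $z$ by $p^{-1}z$, we may assume that $p=1$. Write $z=\zeta c_1\cdots c_{i-1}hg$, where $\zeta\in Z$, $1\leq i\leq m$, $h\in\ol H_i$, and $g\in G$. Then
\[
z^{-1}\sigma z=g^{-1}\cdot(h^{-1}c_i)\cdot c_{i+1}\cdots c_m\cdot c_1\cdots c_{i-1}\cdot h\cdot g .
\]
Define quasiconvex cosets $C_j'=C_j\cap c_j\ol N$, $D=C_i\cap h^{-1}c_i\ol N$, and $D'=H_i\cap h\ol N$, and put
\[
S'=g^{-1}D\,C_{i+1}'\cdots C_m'\,C_1'\cdots C_{i-1}'\,D'g .
\]
Clearly $z^{-1}\sigma z\in\ol{S'}$. Let $s'\in S'$ have factors $d\in D$, $a_j\in C_j'$ for $j\neq i$, and $d'\in D'$. Put $a_i=d'd\in C_i'$ and $s=a_1\cdots a_m$, so that $s\in S\cap\sigma\ol N$. Choose $e\in\Z$ with $\sigma^e\in\zeta\ol N$. Then $u=s^ea_1\cdots a_{i-1}d'g$ lies in $z\ol N$, and $us'u^{-1}=s$.
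\end{proof}

\begin{lem}\label{Lem:Meet}
Let $A$ and $B$ be tracks of $\sigma$, of types $(S,p)$ and $(T,q)$. Suppose that $A$ and $B$ share a point, or meet a common $\sigma$-invariant cusp. Then for every finite-index $N\lhd G$, there is $x\in G\cap p^{-1}q\ol N$ such that $S\cap xTx^{-1}\neq\emptyset$.
\end{lem}

\begin{proof}
Choose $z,z'\in\hG$ with $[z]\in A$ and $[z']\in B$ as follows. In the first case, take $z=z'$. In the second, if the cusp is $[w\ol P]$, take $z,z'\in w\ol P$. Lemma~\ref{Lem:Rotate} gives quasiconvex products $S'$ and $T'$ with $z^{-1}\sigma z\in\ol{S'}$ and $(z')^{-1}\sigma z'\in\ol{T'}$. We claim that
\begin{equation}\label{Eq:Rotated}
s'=x't'(x')^{-1}\quad\text{for some }s'\in S',\ t'\in T',\ x'\in G\cap z^{-1}z'\ol N .
\end{equation}
In the first case, $1$ lies in the closure of $S'(T')^{-1}$. By Theorem~\ref{Thm:Products}(2), $S'$ meets $T'$, and we take $x'=1$. In the second case, Lemma~\ref{Lem:Blocks}(3) shows that $z^{-1}\sigma z$ and $(z')^{-1}\sigma z'$ lie in $\ol P=\widehat P$, as does the conjugator $z^{-1}z'$. By Lemma~\ref{Lem:Parabolic}, we may shrink $S'$ and $T'$ to coset products of $P$. Now Lemma~\ref{Lem:Abelian} gives \eqref{Eq:Rotated}.

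By Lemma~\ref{Lem:Rotate}, there are $u\in G\cap p^{-1}z\ol N$ and $v\in G\cap q^{-1}z'\ol N$ with $us'u^{-1}\in S$ and $vt'v^{-1}\in T$. The element $x=ux'v^{-1}$ lies in $p^{-1}q\ol N$ and conjugates $vt'v^{-1}$ to $us'u^{-1}$.
\end{proof}

We can now prove the theorem on special groups.

\begin{proof}[Proof of Theorem~\ref{Thm:Special}]
Let $\sigma\in\ol S\cap y\ol Ty^{-1}$, and let $N\lhd G$ have finite index. We must find $x\in G\cap y\ol N$ with $S\cap xTx^{-1}\neq\emptyset$. Let $A$ and $B$ be tracks of $\sigma$ of types $(S,1)$ and $(T,y)$.

\smallskip\noindent
\emph{Case 1: $\sigma$ has infinite order.} Combine Proposition~\ref{Prop:Infinite} with Lemma~\ref{Lem:Meet}.

\smallskip\noindent
\emph{Case 2: $\sigma$ has finite order.} By Proposition~\ref{Prop:Finite}, $A$ meets an invariant node that contains a fixed point $[z]$. Then $a=z^{-1}\sigma z$ lies in $G$, and $\{[z]\}$ is a track of $\sigma$ of type $(\{a\},z)$. Lemma~\ref{Lem:Meet} gives $x_1\in G\cap z\ol N$ with $x_1ax_1^{-1}\in S$. In the same way, $B$ yields $z'\in\hG$ with $b=(z')^{-1}\sigma z'\in G$, and $x_2\in G\cap y^{-1}z'\ol N$ with $x_2bx_2^{-1}\in T$.

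The element $z^{-1}z'$ conjugates $b$ to $a$. By Theorem~\ref{Thm:BZ}(2) for $G$, some $g\in G$ does too, and $z^{-1}z'\in g\,\ol{C_G(b)}$. So there is $x_3\in G\cap z^{-1}z'\ol N$ with $x_3bx_3^{-1}=a$. Then $x=x_1x_3x_2^{-1}$ lies in $y\ol N$ and conjugates $x_2bx_2^{-1}$ to $x_1ax_1^{-1}$.

\smallskip
Thus $(S,T)$ is approximable. Now let $U\leq G$ have finite index, and suppose that in every finite quotient the image of $S$ meets the image of $xTx^{-1}$ for some $x\in U$. By compactness of $\ol S\times\ol T\times\ol U$, there is $y\in\ol U$ with $\ol S\cap y\ol Ty^{-1}\neq\emptyset$. Since $\ol U$ is open, approximability gives $x\in G\cap\ol U=U$ with $S\cap xTx^{-1}\neq\emptyset$. This is the contrapositive of the separation statement. Taking $U=G$ and $T$ a single element shows that $S$ is conjugacy distinguished.
\end{proof}

To pass to Kleinian groups, we collect some known facts.

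\begin{lem}\label{Lem:Kleinian}
Let $\Gamma$ be a finitely generated Kleinian group that is not virtually abelian. Then $\Gamma$ satisfies the hypotheses of Theorem~\ref{Thm:Special}. Every finitely generated subgroup of $\Gamma$ is quasiconvex or contains $[\Gamma_1,\Gamma_1]$ for some finite-index subgroup $\Gamma_1\leq\Gamma$.
\end{lem}

\begin{proof}
Let $\Gamma_0\leq\Gamma$ be a torsion-free, orientation-preserving subgroup of finite index. If $\Gamma_0$ is a lattice, it is virtually compact special by \cite{Agol,Wise}. By tameness \cite{AgolTame,CG} and the covering theorem \cite{Canary}, each finitely generated subgroup of $\Gamma_0$ is geometrically finite or a virtual fiber. Geometrically finite subgroups are undistorted \cite[Corollary 1.6]{Hruska}. A virtual fiber contains the kernel of a homomorphism $\Gamma_1\to\Z$, for some $\Gamma_1$ of finite index.

Suppose that $\Gamma_0$ is not a lattice. Thurston's hyperbolization theorem, applied to a compact core, shows that $\Gamma_0$ is isomorphic to a geometrically finite group of infinite covolume whose cusps all have rank two. All finitely generated subgroups of such a group are geometrically finite, hence undistorted; see \cite{Morgan} for these two results of Thurston. By Brooks \cite{Brooks}, a quasiconformal deformation of this group lies in a lattice. There it is a quasiconvex subgroup meeting each maximal parabolic subgroup trivially or in finite index. Such a subgroup of a virtually compact special relatively hyperbolic group virtually acts cocompactly on a convex subcomplex \cite[Theorem 1.1]{SW}, so it is again virtually compact special.

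In both cases, $\Gamma_0$ is hyperbolic relative to copies of $\Z^2$. By \cite[Theorem 1.2]{Drutu}, $\Gamma$ is hyperbolic relative to subgroups that embed quasi-isometrically in $\Z^2$. These have at most quadratic growth, so they are virtually abelian. The dichotomy for a subgroup $H\leq\Gamma$ follows from the one for $H\cap\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Distinguished} and~\ref{Thm:Separation}]
By the last paragraph of the proof of Theorem~\ref{Thm:Special}, it suffices to show that every pair $(S,T)$ of coset products in $\Gamma$ is approximable. By Lemma~\ref{Lem:Abelian}, we may assume that $\Gamma$ is not virtually abelian, so Lemma~\ref{Lem:Kleinian} applies. If all the subgroups occurring in $S$ and $T$ are quasiconvex, we use Theorem~\ref{Thm:Special}.

Otherwise, one of them contains $[\Gamma_1,\Gamma_1]$, where $\Gamma_1$ has finite index. Suppose that $\ol S$ meets $y\ol Ty^{-1}$, and let $N\lhd\Gamma$ be any finite-index normal subgroup contained in $\Gamma_1$. Then $D=[N,N]$ is normal in $\Gamma$, the quotient $\Gamma/D$ is virtually abelian, and either $SD=S$ or $TD=T$. Lemma~\ref{Lem:Abelian} gives $x\in\Gamma\cap y\ol N$ such that the images of $S$ and $xTx^{-1}$ meet in $\Gamma/D$. One of these two sets is a union of cosets of $D$, so they meet in $\Gamma$.
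\end{proof}

We end with two examples that limit extensions of Theorem~\ref{Thm:Separation}.

\begin{rem}\label{Rem:Nil}
The group $\langle a,b,c\mid bab^{-1}=ca,\ [a,c]=[b,c]=1\rangle$ is the fundamental group of a closed Nil manifold. Being polycyclic, it is subgroup separable and conjugacy separable. Let $S=a^2\langle a^5\rangle$ and $T=cS$. The conjugates of $a^n$ are the elements $c^{jn}a^n$. Since $jn=1$ has no solution with $n\equiv2\pmod5$, no element of $S$ is conjugate into $T$. However, given a finite quotient of order $q$, we can choose $n\equiv2\pmod5$ coprime to $q$, and solve $jn\equiv1\pmod q$. The images of $a^n\in S$ and $ca^n\in T$ are then conjugate.
\end{rem}

\begin{rem}\label{Rem:Fiber}
Let $\Gamma$ be the fundamental group of a closed orientable fibered hyperbolic $3$-manifold with first Betti number at least $2$. Choose a surjection $(\phi,\psi)\colon\Gamma\to\Z^2$ such that $U=\ker\phi$ is a fiber subgroup, and elements $a,b$ with images $(1,0)$ and $(2,1)$. Let $T=b\langle a^5\rangle$ and $S=aTa^{-1}$. Every $t\in T$ has $\psi(t)=1$, so it generates its own centralizer. Suppose that $xtx^{-1}\in S$ with $x\in U$. Comparing values of $\phi$ gives $xtx^{-1}=ata^{-1}$, so $x=at^e$ with $1+e\phi(t)=0$. This is impossible, as $\phi(t)\equiv2\pmod5$.

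However, given a finite quotient of order $q$, we can choose $t\in T$ and $e\in\Z$ such that $r=1+e\phi(t)$ is divisible by $q$. Then $x=at^ea^{-r}$ lies in $U$, and $xtx^{-1}$ has the same image as $ata^{-1}\in S$. So Theorem~\ref{Thm:Separation} fails for this finitely generated subgroup $U$. We do not settle the case where $U$ is geometrically finite and of infinite index.
\end{rem}

\end{document}
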